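\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\No}{\mathbf{No}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\GBc}{\mathsf{GBc}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\Eo}{\mathsf{E}_0}
\newcommand{\pw}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}

\title{Definable $\Eo$ classes and the universality of the surreal line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamkins asked whether the universality of the surreal line for class linear
orders is a weak global choice principle. Working in G\"odel--Bernays set
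theory with choice for sets, we prove that universality implies full global
choice, provided that either the universe can be linearly ordered or the
singular cardinal hypothesis holds from some point on. Hence universality is
not provable from choice for sets, it is equivalent to global choice under
GCH, and a model separating the two principles, if there is one, requires large
cardinals. The proof extracts from a failure of global choice a higher analogue
of the Kanovei--Lyubetsky definable $\Eo$ class without definable elements.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Cantor embedded every countable linear order into the rationals by placing its
points one at a time. Hausdorff carried the argument to higher cardinalities,
and Conway \cite{con} carried it to proper classes: every linearly ordered
class, and even every class-sized ordered field, embeds into the surreal numbers
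$\No$. (See Ehrlich \cite{ehr} for the history.) Each of these proofs begins by
enumerating the order. For a proper class this step uses the axiom of
\emph{global choice} $\GC$, which says that some class well-orders the universe
$V$.

Let $\GBc$ be G\"odel--Bernays set theory with the axiom of choice for sets
only. It does not prove $\GC$, and so one may ask how much choice is contained
in the \emph{universality principle}
\[
\Un:\quad\text{every linearly ordered class has an order-preserving class
embedding into }\No.
\]
Hamkins \cite{ham16} raised this problem at \emph{MathOverflow} in 2016, asking
whether $\Un$ is a weak global choice principle. There are two things to decide.
Can $\Un$ fail in $\GBc$? Can it hold while $\GC$ fails?

Several consequences of $\GC$ are known to be strictly weaker than $\GC$.
Freire and Holy \cite{fh} found one among the hierarchies of the universe under
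GCH. The linear orderability of $V$, studied by Enayat \cite{ena}, is another.
It can fail in $\GBc$ \cite{ham12}, and Holy, Palmer and Schilhan \cite{hps}
announced a model in which it holds and $\GC$ fails.

One might expect the same of $\Un$, since an embedding into a lexicographic
order need not come from an enumeration. For instance, Harrington, Marker and
Shelah \cite{hms} proved that every Borel linear order has a Borel embedding into
some $2^\alpha$, $\alpha<\omega_1$. Our main theorem goes against this
expectation.

\begin{theorem}[$\GBc$]\label{main}
Assume $\Un$, and assume at least one of the following:
\begin{enumerate}
\item[\rm(a)] some class linearly orders $V$;
\item[\rm(b)] $2^\mu=\mu^+$ for all sufficiently large strong limit cardinals
$\mu$ of cofinality $\omega$.
\end{enumerate}
Then global choice holds.
\end{theorem}

Condition (b) is a tail of the singular cardinal hypothesis. It follows from
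GCH, from the non-existence of $0^\#$ (Jensen), and from the existence of a
strongly compact cardinal (Solovay); see \cite[Chapters 18 and 20]{jech}.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[\rm(i)] If $\mathsf{ZF}$ is consistent, then $\GBc+\mathrm{GCH}$ does not
prove $\Un$.
\item[\rm(ii)] In $\GBc$, global choice is equivalent to the conjunction of
$\Un$ and {\rm(a)}.
\item[\rm(iii)] In $\GBc+{\rm(b)}$, the following are equivalent: $\GC$; $\Un$;
every class-sized ordered field embeds into $\No$.
\item[\rm(iv)] If $\GBc+\Un+\neg\GC$ is consistent, then so is $\mathsf{ZFC}$
with a measurable cardinal $\kappa$ of Mitchell order $\kappa^{++}$.
\end{enumerate}
\end{corollary}

Thus the first question is answered outright. The second has a negative answer
in every model of (b), in particular in every generic extension of $L$. We have
not been able to derive $\GC$ from $\Un$ with no side hypothesis. What remains of
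the second question concerns only models in which the singular cardinal
hypothesis fails at a proper class of cardinals. We know of no earlier lower
bound on the strength of $\Un$.

\section{Connections to definable $\Eo$ classes}\label{conn}

Two reals $x,y\in2^\omega$ are $\Eo$-equivalent if they differ at finitely many
places. Kanovei and Lyubetsky (\cite{kl15} for $n=2$, \cite{kl18} for $n\ge3$)
constructed a minimal generic extension $L[a]$ in which the $\Eo$ class of $a$ is
a lightface $\Pi^1_n$ set with no ordinal definable ($\OD$) element.

Such a class is an obstacle to universality. Compare its elements at the
\emph{last} place where they differ. This gives a $\Pi^1_n$ linear order of type
$\mathbb Z$. An embedding into $\No$ compares the same elements at the
\emph{first} place where their images differ, and so it singles out a proper
initial segment. That segment has a greatest element. Therefore the order has no
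$\OD$ embedding into $\No$. The last-difference order was used earlier by Kanovei
\cite{kan} as the basic obstruction to linearizing Borel partial orders.

The example does not refute $\Un$, because $a$ can be used as a parameter. We
need such classes beyond the reach of every parameter. Moreover we have to find
them inside an arbitrary model of $\neg\GC$, so we cannot add them by forcing.
What we take from \cite{kl18} is the example itself. Three of its features
have analogues in our proof:
\begin{enumerate}
\item[(1)] the generic real is minimal;
\item[(2)] the set of all generic reals is definable, and its elements are
definable from one another;
\item[(3)] this set is glued together, level by level, from small pieces that do
have definable names.
\end{enumerate}
We show that $\Un$ itself produces (1) and (2) at a singular cardinal, and that
either of (a), (b) then yields (3).

\section{Structure of the proof}

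Section~\ref{jumps} arranges that three applications of $\Un$ cover all the
orders we need. Section~\ref{towers} introduces \emph{towers}, an abstract form
of an $\Eo$ class, and shows that $\Un$ picks a definable piece of each definable
tower.

Towers are used twice. In Section~\ref{tails} they are applied to sequences of
sets modulo finite changes. The outcome is that degrees of definability have
minimal elements, which is our substitute for (1). In Section~\ref{descent} they
are applied to a definable set $\cG$ of mutually definable sets. If the smaller
subsets of $\cG$ can be labelled by sets of ordinals, then $\cG$ has a definable
element.

The set $\cG$ is constructed in Section~\ref{full}. It consists of the subsets of
a strong limit cardinal $\theta$ of cofinality $\omega_1$ from which all subsets
of $\theta$ are definable with the help of a bounded parameter. Shelah's theorem
shows that $\cG\ne\emptyset$, and minimality shows that one parameter serves for
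all of $\cG$. This is (2). Section~\ref{lab} labels the subsets of $\cG$ of size
at most $\theta$, which is (3). Finally, in Section~\ref{fin}, we choose $\theta$
so that a definable element of $\cG$ contradicts the failure of $\GC$.

\section{Jumps of classes}\label{jumps}

\textbf{From now on we argue in $\GBc+\Un$}, until the proof of
Corollary~\ref{cor}.

A surreal number is a function from an ordinal to $\{-,+\}$. Two of them are
compared at the first place where they differ, with $-<\text{undefined}<+$.

A \emph{label} is a set of ordinals. Labels are linearly ordered: $x<y$ iff the
least element of the symmetric difference of $x$ and $y$ belongs to $y$. By means
of G\"odel's pairing function we regard surreal numbers, pairs of labels, and
ordinal-indexed sequences of labels as labels. If $\theta$ is an infinite
cardinal, then a pair of bounded subsets of $\theta$ is coded by one bounded
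subset of $\theta$.

Let $\Phi$ be a class and $s$ a label. Then $\OD[\Phi,s]$ is the class of all
sets definable in some $\langle V_\alpha,\in,\Phi\cap V_\alpha\rangle$ from $s$
and ordinals. We omit $s$ when it is empty, and we allow several labels in place
of $s$. The usual facts about ordinal definability hold, by reflection in
$\langle V,\in,\Phi\rangle$:
\begin{itemize}
\item the relation $x\in\OD[\Phi,s]$ is definable from $\Phi$;
\item any set definable in $\langle V,\in,\Phi\rangle$ from elements of
$\OD[\Phi,s]$ belongs to $\OD[\Phi,s]$;
\item $\OD[\Phi,s]$ has a set-like well-order, definable from $\Phi$ and $s$
uniformly in $s$ (the words ``least in $\OD[\Phi,s]$'' refer to this order);
\item the hereditary part $\HOD[\Phi,s]$ is an inner model of $\mathsf{ZFC}$.
\end{itemize}
The disjoint union of two classes is denoted by $\Phi\oplus\Psi$.

\begin{definition}
A class $\Phi'$ is a \emph{jump} of $\Phi$ if $\Phi$ is definable from $\Phi'$
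without parameters and, for every label $s$, every linearly ordered set in
$\OD[\Phi,s]$ has an embedding into $\No$ which belongs to $\OD[\Phi',s]$.
\end{definition}

\begin{lemma}\label{jump}
Every class has a jump. If $\Phi'$ is a jump of $\Phi$ and $p$ is a label, then
$\Phi'\oplus p$ is a jump of $\Phi\oplus p$.
\end{lemma}

\begin{proof}
For a label $s$ and an ordinal $\iota$, let $K_{s\iota}$ be the $\iota$th element
of $\OD[\Phi,s]$ if that element is a linearly ordered set, and let it be empty
otherwise. Order the class of all triples $\langle s,\iota,x\rangle$,
$x\in K_{s\iota}$, lexicographically. By $\Un$ there is an embedding $F$ of this
class into $\No$. Put $\Phi'=\Phi\oplus F$. The map $x\mapsto F(s,\iota,x)$ embeds
$K_{s\iota}$ into $\No$ and belongs to $\OD[\Phi',s]$.

For the second claim, apply the definition to the label $\langle p,s\rangle$.
\end{proof}

\begin{definition}\label{phis}
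We fix a class $\Phi_0$ which codes a well-order of the set $V_{\omega_1+2}$. In
case (a) of Theorem~\ref{main} we let it code a linear order of $V$ as well. We
also fix classes $\Phi_1,\Phi_2,\Phi_3$ such that each $\Phi_{k+1}$ is a jump of
$\Phi_k$.
\end{definition}

\section{Towers}\label{towers}

\begin{definition}
Let $X$ be a non-empty set and $\delta$ a limit ordinal. A \emph{tower} on $X$ is
a sequence $\langle\ell_\alpha:\alpha<\delta\rangle$ of maps from $X$ to labels,
such that the equivalence relations
\[
x\mathrel{R_\alpha}y\iff\ell_\alpha(x)=\ell_\alpha(y)
\]
satisfy the following:
\begin{enumerate}
\item[(A)] $R_0$ is equality, and $R_\alpha\subseteq R_\beta$ for
$\alpha<\beta<\delta$;
\item[(B)] $R_\beta=\bigcup_{\alpha<\beta}R_\alpha$ for limit $\beta<\delta$;
\item[(C)] $\bigcup_{\alpha<\delta}R_\alpha=X\times X$.
\end{enumerate}
The equivalence classes of the relations $R_\alpha$ are the \emph{blocks} of the
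tower.
\end{definition}

For example, an $\Eo$ class carries the tower $\ell_n(x)=x\res[n,\omega)$, whose
blocks are finite.

\begin{lemma}\label{block}
Let $\Phi'$ be a jump of $\Phi$, and let $s$ be a label. Then every tower in
$\OD[\Phi,s]$ has a block in $\OD[\Phi',s]$.
\end{lemma}

\begin{proof}
We may assume that $X$ has at least two points. Let $x\ne y$ be in $X$. By
(A)--(C), the least $\beta$ with $x\mathrel{R_\beta}y$ exists and is a successor.
So there is a last $\alpha$ with $\ell_\alpha(x)\ne\ell_\alpha(y)$. Put $x\prec y$
iff $\ell_\alpha(x)<\ell_\alpha(y)$ for this $\alpha$.

This is comparison of the sequences $\langle\ell_\alpha(x):\alpha<\delta\rangle$
at the last difference, hence a linear order, and it belongs to $\OD[\Phi,s]$. A
block consists of the points whose sequences have a given final segment.
Therefore every block is $\prec$-convex.

Let $F\in\OD[\Phi',s]$ embed $\langle X,\prec\rangle$ into $\No$. Let $\xi$ be
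the first place at which two values of $F$ differ. The map
\[
x\longmapsto F(x)(\xi)\in\{-,\text{undefined},+\}
\]
is non-decreasing and non-constant. The points at which it takes its least value
form an initial segment $I\in\OD[\Phi',s]$ with $\emptyset\ne I\ne X$.

By (C), some $R_\alpha$ has a class which meets both $I$ and $X\setminus I$. Two
disjoint convex sets cannot both do so. Hence this block is definable from $I$,
$\alpha$ and the tower.
\end{proof}

\section{Tail classes and minimal degrees}\label{tails}

We first give names to the classes of eventual equality, and then apply
Lemma~\ref{block} to them.

\begin{lemma}\label{tl}
Let $\nu$ be $\omega$ or $\omega_1$, and let $\theta$ be an ordinal. There is a
map $t\in\OD[\Phi_1]$ from $\pw(\theta)^\nu$ to labels, such that $t(f)=t(g)$ iff
$f$ and $g$ agree on a non-empty final segment of $\nu$.
\end{lemma}

\begin{proof}
Consider the ultrafilters on $\nu$ which contain all non-empty final segments.
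The class $\Phi_0$ provides an enumeration $\langle D_j\rangle$ of them by
ordinals. As $\pw(\theta)$ is linearly ordered, each ultrapower
$\pw(\theta)^\nu/D_j$ is a linearly ordered set in $\OD[\Phi_0]$. Let $F_j$ be its
least embedding into $\No$ in $\OD[\Phi_1]$. Let $t(f)$ be the sequence of the
values $F_j([f]_{D_j})$.

If $f$ and $g$ eventually agree, then $t(f)=t(g)$. Otherwise the set on which
they differ is unbounded, so it belongs to some $D_j$, and $t(f)\ne t(g)$.
\end{proof}

\begin{lemma}\label{tail}
For every $f\in\pw(\theta)^\omega$ there is $m<\omega$ such that
\[
f(m)\in\OD[\Phi_2,\,f\res[m+1,\omega)].
\]
\end{lemma}

\begin{proof}
Let $s=t(f)$, where $t$ is given by Lemma~\ref{tl} for $\nu=\omega$. The set $X$
of all $g\in\pw(\theta)^\omega$ which eventually agree with $f$ belongs to
$\OD[\Phi_1,s]$. So does the tower $\ell_n(g)=g\res[n,\omega)$ on $X$.

By Lemma~\ref{block} some block belongs to $\OD[\Phi_2,s]$. This means that
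$g\res[n,\omega)\in\OD[\Phi_2,s]$ for some $g\in X$ and some $n$. Choose $m\ge n$
with $f(m)=g(m)$. Then $f(m)\in\OD[\Phi_2,s]$.

Finally, $s$ does not change if the first $m+1$ terms of $f$ are replaced by
$\emptyset$. Hence $s\in\OD[\Phi_2,f\res[m+1,\omega)]$.
\end{proof}

For labels $x,y$ write $x\trianglelefteq y$ if $x\in\OD[\Phi_2,y]$. This relation
is transitive. Write $x\triangleleft y$ if $x\trianglelefteq y$ holds and
$y\trianglelefteq x$ fails.

\begin{corollary}[minimality]\label{min}
Every non-empty set $S\subseteq\pw(\theta)$ in $\OD[\Phi_2]$ has an element $e$
such that no $y\in S$ satisfies $y\triangleleft e$.
\end{corollary}

\begin{proof}
Suppose not. For $x\in S$, let $F(x)$ be the least $y$ in $\OD[\Phi_2,x]$ such
that $y\in S$ and $y\triangleleft x$. Then $F\in\OD[\Phi_2]$.

Fix $x\in S$ and put $f(n)=F^n(x)$. For every $m$, the sequence
$f\res[m+1,\omega)$ is definable from $F$, $m$ and $f(m+1)$. Thus Lemma~\ref{tail}
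gives $m$ with $f(m)\trianglelefteq f(m+1)$. This contradicts
$f(m+1)\triangleleft f(m)$.
\end{proof}

\section{Descent to a definable element}\label{descent}

The next lemma plays the role of the argument in Section~\ref{conn} for sets of
arbitrary size.

\begin{lemma}\label{desc}
Let $\Phi$ be a class from which $\Phi_0$ is definable, and let $\Phi'$ be a jump
of $\Phi$. Let $\cG\in\OD[\Phi]$ be a non-empty set of labels such that
$x\in\OD[\Phi,y]$ for all $x,y\in\cG$. Let $\lambda$ be the cardinality of $\cG$
in $\HOD[\Phi,x]$, where $x\in\cG$.

Assume that an injection $\ell\in\OD[\Phi]$ assigns a label to every non-empty
$Y\subseteq\cG$ which is the range of a sequence of length less than $\lambda$.
Then $\cG$ has an element in $\OD[\Phi']$.
\end{lemma}

\begin{proof}
For a label $s$, put $M_s=\HOD[\Phi,s,x]$, where $x\in\cG$. By the hypothesis on
$\cG$, this model does not depend on $x$, and it contains all elements of $\cG$.

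Call a pair $\langle s,X\rangle$ \emph{admissible} if $s$ is a label in
$\OD[\Phi']$ and $X$ is a non-empty subset of $\cG$ in $\OD[\Phi,s]$. In this case
$X\in M_s$ and $\OD[\Phi,s]\subseteq\OD[\Phi']$. The pair
$\langle\emptyset,\cG\rangle$ is admissible. Choose an admissible pair for which
the cardinality $\tau$ of $X$ in $M_s$ is least. Then $\tau\le\lambda$.

\medskip\noindent\textbf{Case 1:} $\tau\le\omega$.
Let $D$ be the set of all ordinals at which two elements of $X$ first differ. It
is countable. The map
\[
x\longmapsto\{\,j:\text{the $j$th element of $D$ belongs to }x\,\}
\]
is an injection of $X$ into $\pw(\omega_1)$, and $\Phi_0$ well-orders
$\pw(\omega_1)$. Thus $X$ has an element in $\OD[\Phi,s]\subseteq\OD[\Phi']$, as
required.

\medskip\noindent\textbf{Case 2:} $\tau>\omega$.
We derive a contradiction. For $x\in X$, let $e_x$ be the least bijection
$\tau\to X$ in $\OD[\Phi,s,x]$. The sequence $\langle e_x:x\in X\rangle$ belongs
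to $\OD[\Phi,s]$ and to $M_s$. For $\alpha<\tau$, let $R_\alpha$ be the
equivalence relation on $X$ generated by the pairs $x,y$ such that
\[
y\in e_x[\alpha]\quad\text{and}\quad x\in e_y[\alpha].
\]
These relations satisfy (A), (B), (C) with $\delta=\tau$.

In $M_s$, each point has at most $|\alpha|$ neighbours in the graph which
generates $R_\alpha$. So in $M_s$ each $R_\alpha$ class has cardinality at most
$|\alpha|+\aleph_0<\tau$. In particular $\ell$ is defined on these classes, and
the maps $\ell_\alpha(x)=\ell([x]_{R_\alpha})$ form a tower in $\OD[\Phi,s]$.

By Lemma~\ref{block}, some block $Y$ belongs to $\OD[\Phi',s]=\OD[\Phi']$. Put
$s'=\langle s,\ell(Y)\rangle$. Then $s'\in\OD[\Phi']$, and $Y\in\OD[\Phi,s']$
because $\ell$ is injective. Thus $\langle s',Y\rangle$ is admissible. But
$M_s\subseteq M_{s'}$, so $Y$ has cardinality less than $\tau$ in $M_{s'}$. This
contradicts the choice of $\tau$.
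\end{proof}

\section{Almost full sets}\label{full}

\textbf{In this section and the next one, $\theta$ is a strong limit cardinal of
cofinality $\omega_1$.} ``Bounded'' means bounded in $\theta$.

\begin{theorem}[Shelah \cite{she}; see also \cite{cfmrs}]\label{shelah}
If $\kappa$ is a singular strong limit cardinal of uncountable cofinality, then
there is a set $b\subseteq\kappa$ such that every subset of $\kappa$ is definable
from $b$ and ordinals.
\end{theorem}

\begin{definition}
Let $s\subseteq\theta$ be bounded. A set $e\subseteq\theta$ is \emph{$s$-full} if
$\pw(\theta)\subseteq\OD[\Phi_2,e,s]$. It is \emph{almost full} if it is $s$-full
for some bounded $s$. Let $\cG_\theta$ be the set of all almost full sets.
\end{definition}

Clearly $\cG_\theta\in\OD[\Phi_2]$. By Theorem~\ref{shelah} there is an
$\emptyset$-full set, so $\cG_\theta\ne\emptyset$.

A small family of subsets of $\theta$ need not have a canonical element. The next
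lemma shows that it does have a canonical \emph{core}, from which its elements
differ only by bounded information.

\begin{lemma}\label{core}
There is an $\OD$ map $c$ which assigns a set $c(X)\subseteq\theta$ to every
non-empty $X\subseteq\pw(\theta)$ with $|X|<\theta$, so that each $x\in X$ is
definable from $c(X)$, ordinals, and a bounded subset of $\theta$. In particular,
if $X$ meets $\cG_\theta$, then $c(X)\in\cG_\theta$.
\end{lemma}

\begin{proof}
For $\xi<\theta$, let $h(\xi)$ be the least $\eta$ such that $\xi$ and $\eta$
belong to the same elements of $X$. Let $c(X)$ be the graph of $h$, coded by a
subset of $\theta$.

The range $D$ of $h$ has cardinality at most $2^{|X|}<\theta$, hence its order
type is less than $\theta$. If $x\in X$, then $x=h^{-1}[x\cap D]$. So $x$ is
definable from $h$ and the bounded set of all $j$ such that the $j$th element of
$D$ belongs to $x$.
\end{proof}

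\begin{lemma}[one parameter suffices]\label{one}
There is a bounded $s\subseteq\theta$ such that every element of $\cG_\theta$ is
$s$-full.
\end{lemma}

\begin{proof}
By Corollary~\ref{min}, choose a $\triangleleft$-minimal $e\in\cG_\theta$. Let $s$
be a bounded set such that $e$ is $s$-full. Take any $e'\in\cG_\theta$. It is
enough to prove that $e\trianglelefteq e'$.

As both sets are almost full, there are an infinite cardinal $\alpha<\theta$ and
a set $u\subseteq\alpha$ such that $e'\in\OD[\Phi_2,e,u]$ and
$e\in\OD[\Phi_2,e',u]$. Hence there are functions
\[
f,g:\pw(\theta)\times\pw(\alpha)\to\pw(\theta)
\]
in $\OD[\Phi_2]$ with $f(e,u)=e'$ and $g(e',u)=e$. (For a suitable $\iota$, let
$f(x,v)$ be the $\iota$th element of $\OD[\Phi_2,x,v]$ if this is a subset of
$\theta$, and $\emptyset$ otherwise. Define $g$ in the same way.)

Form an undirected graph on $\pw(\theta)$ by joining $x$ and $y$ whenever
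\[
f(x,v)=y\ \text{ and }\ g(y,v)=x\quad\text{for some }v\subseteq\alpha .
\]
The graph belongs to $\OD[\Phi_2]$. Every neighbour of $x$ has the form $f(x,v)$
or $g(x,v)$, so every component has cardinality at most $2^\alpha<\theta$.

The sets $e$ and $e'$ lie in the same component $X$, and $X$ is definable from
the graph and either of them. Therefore $c(X)\trianglelefteq e$ and
$c(X)\trianglelefteq e'$. By Lemma~\ref{core}, $c(X)\in\cG_\theta$. The minimality
of $e$ now gives $e\trianglelefteq c(X)\trianglelefteq e'$.
\end{proof}

\section{Labels for sets of size $\theta$}\label{lab}

Fix $s$ as in Lemma~\ref{one}, and fix an increasing sequence
$\vec\theta=\langle\theta_i:i<\omega_1\rangle$ of infinite cardinals, cofinal in
$\theta$.

For $w\subseteq\theta$ and $\xi<\theta$, put
$(w)_\xi=\{\eta:\langle\xi,\eta\rangle\in w\}$. Say that $w$ \emph{lists} $X$ if
$X=\{(w)_\xi:\xi<\theta\}$. Every non-empty $X\subseteq\pw(\theta)$ with
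$|X|\le\theta$ is listed by some $w\subseteq\theta$.

\begin{lemma}\label{labels}
There is an injection $\ell\in\OD[\Phi_2,s,\vec\theta\,]$ which assigns a label
to every non-empty $X\subseteq\cG_\theta$ with $|X|\le\theta$.
\end{lemma}

\begin{proof}
First let $Y\subseteq\cG_\theta$ be non-empty with $|Y|<\theta$. By Lemmas
\ref{core} and \ref{one}, the set $c(Y)$ is $s$-full. Let $k(Y)$ be the least
$w\subseteq\theta$ in $\OD[\Phi_2,c(Y),s]$ which lists $Y$. The map $k$ is an
injection into $\pw(\theta)$, and it belongs to $\OD[\Phi_2,s]$.

Now let $X\subseteq\cG_\theta$ be non-empty with $|X|\le\theta$. Each $x\in X$ is
$s$-full. Let $w^x$ be the least subset of $\theta$ in $\OD[\Phi_2,x,s]$ which
lists $X$. For $i<\omega_1$, let $R_i$ be the equivalence relation on $X$
generated by the pairs $x,y$ such that
\[
y=(w^x)_\xi\ \text{ and }\ x=(w^y)_\eta\quad\text{for some }\xi,\eta<\theta_i .
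\]
The relations $R_i$ increase with $i$, their union is $X\times X$, and every
$R_i$ class has cardinality at most $\theta_i$. Hence for $x\in X$ we can define
$f_x\in\pw(\theta)^{\omega_1}$ by
\[
f_x(i)=k([x]_{R_i}).
\]
If $x,y\in X$, then $x\mathrel{R_i}y$ for all large $i$, so $f_x$ and $f_y$
eventually agree. Put $\ell(X)=t(f_x)$, where $t$ is given by Lemma~\ref{tl} for
$\nu=\omega_1$. This value does not depend on $x$. The whole construction is
definable from $\Phi_2$, $s$, $\vec\theta$ and ordinals, uniformly in $X$.

The label $\ell(X)$ determines $f_x$ up to eventual equality. Since $k$ is
injective, it determines the increasing sequence of the sets $[x]_{R_i}$ up to
eventual equality. So it determines their union $X$.
\end{proof}

\section{The final argument}\label{fin}

It remains to choose $\theta$ and to apply Lemma~\ref{desc}.

\begin{lemma}\label{theta}
Assume that $\GC$ fails. Then above any given ordinal there is a continuous
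increasing sequence $\vec\theta=\langle\theta_i:i<\omega_1\rangle\in\OD[\Phi_3]$
of strong limit cardinals, whose supremum $\theta$ satisfies
\[
\pw(\theta)\not\subseteq\OD[\Phi_3,s]\quad\text{for every bounded }
s\subseteq\theta.\eqno(*)
\]
\end{lemma}

\begin{proof}
By the axiom of choice, every set is definable from a label. So if some
$\OD[\Phi_3,s]$ contained all labels, it would equal $V$, and its canonical
well-order would witness $\GC$. Thus for every label $s$ some label lies outside
$\OD[\Phi_3,s]$.

Let $\theta_0$ be a strong limit cardinal above the given ordinal. Let
$\theta_{i+1}$ be the least strong limit cardinal above $\theta_i$ such that
$\pw(\theta_{i+1})\not\subseteq\OD[\Phi_3,s]$ for all $s\subseteq\theta_i$. It
exists by Replacement. Take suprema at limit steps.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Suppose that $\GC$ fails, and take $\vec\theta$ and $\theta$ as in
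Lemma~\ref{theta}. Then $\theta$ is a strong limit cardinal of cofinality
$\omega_1$.

\medskip\noindent\textbf{Case (a).}
Let $\cG$ be the set of all $\emptyset$-full subsets of $\theta$. It is non-empty
by Theorem~\ref{shelah}, it belongs to $\OD[\Phi_2]$, and $x\in\OD[\Phi_2,y]$ for
all $x,y\in\cG$.

By Definition~\ref{phis}, the set $\pw(\pw(\theta))$ has a linear order in
$\OD[\Phi_0]$. Its embedding into $\No$ in $\OD[\Phi_1]$ assigns distinct labels
to all subsets of $\cG$. Hence Lemma~\ref{desc} applies with $\Phi=\Phi_2$ and
$\Phi'=\Phi_3$. It gives an $\emptyset$-full set in $\OD[\Phi_3]$. Then
$\pw(\theta)\subseteq\OD[\Phi_3]$, contrary to $(*)$.

\medskip\noindent\textbf{Case (b).}
We may assume that $2^\mu=\mu^+$ for all strong limit $\mu>\theta_0$ of
cofinality $\omega$. In particular $2^{\theta_i}=\theta_i^+$ for all limit
$i<\omega_1$. Let $s$ be given by Lemma~\ref{one}, and put
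\[
p=\langle s,\vec\theta\,\rangle,\qquad\Phi=\Phi_2\oplus p,\qquad
\Phi'=\Phi_3\oplus p,\qquad\cG=\cG_\theta .
\]
By Lemma~\ref{jump}, $\Phi'$ is a jump of $\Phi$. All elements of $\cG$ are
$s$-full. So $x\in\OD[\Phi,y]$ for all $x,y\in\cG$, and the model
$M=\HOD[\Phi,x]$, where $x\in\cG$, contains every subset of $\theta$.

It follows that $M$ has the true cardinals and power sets below $\theta$, and
that $\vec\theta\in M$. For limit $i$, a bijection between $\theta_i^+$ and
$\pw(\theta_i)$ is coded by a bounded subset of $\theta$, so it belongs to $M$.
Thus, in $M$, the cardinal $\theta$ has cofinality $\omega_1$, and $2^\mu=\mu^+$
for a closed unbounded set of $\mu<\theta$.

Silver's theorem \cite{sil} says that if $\kappa$ is singular of uncountable
cofinality and $2^\mu=\mu^+$ for stationarily many $\mu<\kappa$, then
$2^\kappa=\kappa^+$. Applying it in $M$, we see that the cardinality $\lambda$ of
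$\cG$ in $M$ is at most $\theta^+$.

Therefore every sequence of length less than $\lambda$ has a range of cardinality
at most $\theta$. Lemma~\ref{labels} supplies the labels required in
Lemma~\ref{desc}, and we obtain a set $e\in\cG$ in $\OD[\Phi']$. As
$\vec\theta\in\OD[\Phi_3]$, we have $\OD[\Phi']=\OD[\Phi_3,s]$. As $e$ is
$s$-full, we conclude that $\pw(\theta)\subseteq\OD[\Phi_3,s]$, again contrary to
$(*)$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor}}]
(i) Add one Cohen subset to each regular cardinal of $L$ by the Easton product.
The extension satisfies GCH and has no well-order of the universe definable with
parameters (see \cite{ham12}). Equipped with its definable classes, it is a model
of $\GBc+\mathrm{GCH}+\neg\GC$. By Theorem~\ref{main}, $\Un$ fails there.

(ii) Global choice implies (a), and it implies $\Un$ by the classical argument.
The converse is Theorem~\ref{main}.

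(iii) Under $\GC$, every class-sized ordered field embeds into $\No$
\cite{con,ehr}. This statement implies $\Un$. Indeed, a linearly ordered class $K$
embeds by $x\mapsto t_x$ into the rational function field $\mathbb Q(t_x:x\in K)$,
ordered so that each $t_x$ exceeds all polynomials in the variables $t_y$, $y<x$.
Finally, $\Un$ implies $\GC$ by Theorem~\ref{main}.

(iv) By Theorem~\ref{main}, a model of $\GBc+\Un+\neg\GC$ has a singular strong
limit cardinal $\mu$ with $2^\mu>\mu^+$. Gitik \cite{git} proved that the
consistency of such a cardinal implies the consistency of a measurable $\kappa$
with $o(\kappa)=\kappa^{++}$.
\end{proof}

Hypothesis (b) was used only once, to get $\lambda\le\theta^+$. To remove it by
this method, one would have to extend Lemma~\ref{labels} to all sets of size less
than $\lambda$, and we do not know whether $\Un$ is enough for that.

\begin{problem}
Is $\GBc+\Un+\neg\GC$ consistent relative to large cardinals?
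\end{problem}

\end{document}
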